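\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cst}{\mathrm{C}^*}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\csts}{\mathrm{C}^*_s}
\newcommand{\UC}{\mathrm{UC}^*}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
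\numberwithin{equation}{section}

\begin{document}

\title[Rigidity for Roe algebras of coarse spaces]{Morita equivalence and rigidity for Roe algebras of locally finite coarse spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the rigidity problem for Roe algebras of locally finite coarse spaces: if two such spaces have $*$-isomorphic, or merely Morita equivalent, Roe algebras, then they are coarsely equivalent. Neither metrizability nor bounded geometry is assumed. For uniformly locally finite coarse spaces, the Morita class of the uniform Roe algebra is also a complete invariant. For completely arbitrary coarse spaces, so is the algebra of band-dominated operators with coefficients in a large enough Hilbert space. We also compute the outer automorphism group of the Roe algebra of any locally finite coarse space.
\end{abstract}

\maketitle

\section{Introduction}

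A coarse space $X$ gives rise to several \cstar-algebras, all defined in Section \ref{SecPrelim}. The controlled operators on $\ell_2(X)$ generate the uniform Roe algebra $\cstu(X)$. If $H$ is an infinite dimensional Hilbert space, the controlled operators on $\ell_2(X,H)$ generate the band-dominated algebra $\BD(X)$, and the locally compact ones generate the Roe algebra $\cst(X)$. The following problem asks whether these algebras remember the space.

\begin{problem}[Rigidity Problem]\label{Prob}
Let $X$ and $Y$ be coarse spaces. Does each of the following hypotheses force $X$ and $Y$ to be coarsely equivalent?
\begin{enumerate}
\item\label{ProbRoe} The spaces are locally finite and $\cst(X)\cong\cst(Y)$.
\item\label{ProbUnif} The spaces are uniformly locally finite and $\cstu(X)$ and $\cstu(Y)$ are Morita equivalent.
\end{enumerate}
\end{problem}

For uniformly locally finite \emph{metric} spaces, J. \v{S}pakula and R. Willett answered both questions positively under property A (\cite{SW}). B. Braga, Y. Chung and K. Li only needed the sparse subspaces of one of the spaces to carry no noncompact ghost projections (\cite[Theorem 1.3]{BCL}), a condition which they derived from the coarse Baum-Connes conjecture with coefficients. The geometric condition was removed for \eqref{ProbUnif} by F. Baudier, B. Braga, I. Farah, A. Khukhro, A. Vignati and R. Willett (\cite[Theorem 1.4]{BBFKVW}), and for \eqref{ProbRoe} by D. Mart\'inez and F. Vigolo (\cite[Theorem A]{MV}). The latter authors went on to treat stable isomorphisms and all proper extended metric spaces (\cite[Theorem A]{MVframework}). Their proof uses in several places that the coarse structures are countably generated, and they leave open to what extent this is necessary (\cite[Section 1.1]{MVframework}).

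Without countable generation, the results known to us concern uniform Roe algebras of uniformly locally finite spaces. After the partial results of \cite{BF,BFV}, T. Zhang proved that a $*$-isomorphism $\cstu(X)\cong\cstu(Y)$ always yields a bijective coarse equivalence (\cite[Theorem 1.2]{Zhang}); the metric case is due to A. Vignati (\cite{Vignati}). Zhang's theorem addresses neither Roe algebras nor Morita equivalences, and its proof relies on uniform local finiteness.

Our goal is to settle both parts of Problem \ref{Prob}. The main result removes from \cite[Theorem 1.3]{BCL} the geometric condition, the metric and, as far as Roe algebras are concerned, bounded geometry. The spaces may be uncountable and coarsely disconnected.

\begin{theorem}\label{ThmMain}
For locally finite coarse spaces $X$ and $Y$, the following conditions are equivalent.
\begin{enumerate}
\item\label{MainCE} $X$ and $Y$ are coarsely equivalent.
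\item\label{MainRoe} $\cst(X)$ and $\cst(Y)$ are $*$-isomorphic.
\item\label{MainRoeM} $\cst(X)$ and $\cst(Y)$ are Morita equivalent.
\item\label{MainBD} $\BD(X)$ and $\BD(Y)$ are $*$-isomorphic.
\item\label{MainBDM} $\BD(X)$ and $\BD(Y)$ are Morita equivalent.
\end{enumerate}
When $X$ and $Y$ are uniformly locally finite, the list extends as follows.
\begin{enumerate}\setcounter{enumi}{5}
\item\label{MainU} $\cstu(X)$ and $\cstu(Y)$ are Morita equivalent.
\item\label{MainS} $\csts(X)$ and $\csts(Y)$ are $*$-isomorphic.
\item\label{MainUC} $\UC(X)$ and $\UC(Y)$ are $*$-isomorphic.
\end{enumerate}
\end{theorem}

Neither finiteness hypothesis can be dropped (Remark \ref{RemSharp}). However, if the coefficient space $H$, which is separable above, is allowed to be large, then band-dominated algebras are rigid with no hypothesis on the spaces at all.

\begin{theorem}\label{ThmAll}
Let $X$ and $Y$ be arbitrary coarse spaces, and form $\BD(X)$ and $\BD(Y)$ over a Hilbert space $H$ with $\dim H>\max\{|X|,|Y|,\aleph_0\}$. Then conditions \eqref{MainCE}, \eqref{MainBD} and \eqref{MainBDM} above are equivalent.
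\end{theorem}

We can also describe all isomorphisms between Roe algebras. For metric spaces, the next result was proved under property A in \cite[Theorem B]{BV} and without it in \cite{MV,MVframework}.

\begin{theorem}\label{ThmOut}
Let $X$ and $Y$ be locally finite coarse spaces. Every $*$-isomorphism $\cst(X)\to\cst(Y)$ has the form $\Ad(uW)$, where $W$ is a unitary covering a coarse equivalence $f\colon X\to Y$ and $u$ is a unitary multiplier of $\cst(Y)$. The map $f$ is unique up to closeness. Consequently, $\mathrm{Out}(\cst(X))$ is isomorphic to the group of coarse equivalences of $X$ modulo closeness.
\end{theorem}

In the metric proofs, a diagonalization or Baire category argument provides one entourage which controls infinitely many operators at once. This is where countable generation enters. We use no such uniformization. Instead, we build a single operator whose columns record all the information that is needed. It is obtained by inserting random signs, a device also used in \cite[Section 3]{MV} and, together with a fourth moment estimate, in \cite[Section 4]{Zhang}. There the signs have to work for one vector, or for a sequence of vectors with summable failure probabilities. The new point is that, by a multiscale application of the Lov\'asz local lemma, finitely many choices of signs work for \emph{all} columns of a contraction simultaneously (Lemma \ref{LemSigns}).

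Section \ref{SecPrelim} collects definitions and standard facts, and Section \ref{SecSigns} contains the probabilistic argument. Theorems \ref{ThmMain} and \ref{ThmAll} are proved in Section \ref{SecRigid}. In Section \ref{SecOut} we prove Theorem \ref{ThmOut} and discuss the hypotheses.

\section{Preliminaries}\label{SecPrelim}

Throughout, $H$ is an infinite dimensional Hilbert space, separable unless stated otherwise. For a set $X$ we write $\cH_X=\ell_2(X,H)$, and we let operators on $H$ act on $\cH_X$ pointwise. The projection onto $\ell_2(Z,H)$, for $Z\subset X$, is $\chi_Z$, and $\chi_x=\chi_{\{x\}}$. The \emph{distribution} of $\xi\in\cH_X$ is the element $\mu[\xi]$ of $\ell_1(X)$ given by $\mu[\xi](x)=\|\xi(x)\|^2$. We view it as a measure, so that $\mu[\xi](Z)=\|\chi_Z\xi\|^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{EqLip}
\|\mu[\xi]-\mu[\xi']\|_1\leq 2\|\xi-\xi'\|\quad\text{whenever }\|\xi\|,\|\xi'\|\leq1.
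\end{equation}

\subsection{Coarse geometry}
A \emph{coarse space} is a nonempty set $X$ with a family of subsets of $X\times X$, called \emph{entourages}, which contains the diagonal and is closed under subsets, finite unions, inverses and compositions (see \cite{Roe}). For an entourage $E$ and $Z\subset X$, let
\[E[Z]=\{x\in X\mid (x,z)\in E\text{ for some }z\in Z\},\qquad E[z]=E[\{z\}].\]
The space is \emph{locally finite} if all the sets $E[z]$ are finite, and \emph{uniformly locally finite} (\emph{u.l.f.}) if $\sup_z|E[z]|<\infty$ for each $E$. Points $x,x'$ are in the same \emph{component} if $\{(x,x')\}$ is an entourage.

Maps $\pi,\pi'\colon I\to X$ are \emph{close} if $\{(\pi(i),\pi'(i))\mid i\in I\}$ is an entourage. A map $f\colon X\to Y$ is \emph{coarse} if $f\times f$ takes entourages to entourages. It is a \emph{coarse equivalence} if, in addition, there is a coarse map $g\colon Y\to X$ with $gf$ close to $\Id_X$ and $fg$ close to $\Id_Y$.

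\subsection{Roe algebras}
The \emph{entries} of $a\in\cB(\cH_X)$ are the operators $\chi_xa\chi_{x'}$, and $a$ is \emph{controlled} if $\{(x,x')\mid\chi_xa\chi_{x'}\neq0\}$ is an entourage. It is \emph{quasi-local} if for each $\eps>0$ there is an entourage $E$ such that $\|\chi_{X\setminus E[Z]}a\chi_Z\|\leq\eps$ for all $Z\subset X$. Norm limits of controlled operators are quasi-local.

\begin{definition}
Let $X$ be a coarse space.
\begin{enumerate}
\item $\BD(X)$ is the norm closure of the controlled operators on $\cH_X$.
\item $\cstu(X)$ is the norm closure of the controlled operators on $\ell_2(X)$, and $\csts(X)=\cstu(X)\otimes\cK(H)$.
\item If $X$ is locally finite, $\cst(X)$ is the norm closure of the controlled operators on $\cH_X$ with compact entries.
\item If $X$ is u.l.f., $\UC(X)$ is the norm closure of the controlled operators on $\cH_X$ whose entries have uniformly bounded finite rank.
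\end{enumerate}
\end{definition}

An operator $W\colon\cH_X\to\cH_Y$ \emph{covers} $f\colon X\to Y$ if $\{(y,f(x))\mid\chi_yW\chi_x\neq0\}$ is an entourage. The following is well known (cf.\ \cite{HRY} and \cite[Theorem 4]{BNW}).

\begin{proposition}\label{PropCover}
Let $f\colon X\to Y$ be a coarse equivalence, and assume that both spaces are locally finite or that $\dim H\geq|X|,|Y|$. Then $f$ is covered by a unitary $W$ such that $\Ad(W)$ maps $\BD(X)$ onto $\BD(Y)$. It also maps $\cst(X)$ onto $\cst(Y)$ if the spaces are locally finite, and $\UC(X)$ and $\csts(X)$ onto $\UC(Y)$ and $\csts(Y)$ if they are u.l.f.\ and $H$ is separable.
\end{proposition}

\begin{proof}
Let $r\colon Y\to f(X)$ be a retraction close to $\Id_Y$. For $z\in f(X)$ put $X_z=f^{-1}(z)$ and $Y_z=r^{-1}(z)$. These nonempty sets partition $X$ and $Y$, and $\bigcup_zX_z\times X_z$ and $\bigcup_zY_z\times Y_z$ are entourages. Write $H=\ell_2(\Lambda)$. By hypothesis there are bijections $X_z\times\Lambda\to Y_z\times\Lambda$, and together they define a unitary $W$ covering $f$. Conjugation by $W$ or $W^*$ preserves controlled operators. In the locally finite case, $X_z$ and $Y_z$ are finite, so it also preserves compactness of entries. In the u.l.f.\ case their sizes are bounded by some $k$, so it preserves uniform bounds on the ranks of entries. If moreover $\Lambda=\N$, choose the bijections by enumerating $X_z\times\N$ and $Y_z\times\N$ level by level. Then they and their inverses send the first $n$ levels into the first $kn$ levels, which gives the statement on $\csts$.
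\end{proof}

In order to treat all these algebras at once, we isolate what they have in common.

\begin{definition}\label{DefSettings}
Let $X$ and $Y$ be coarse spaces and $\lambda=\max\{|X|,|Y|,\aleph_0\}$. We consider four \emph{settings}, each with its class of \emph{admissible} maps from sets into $X$ or $Y$. In the first three, $H$ is separable.
\begin{enumerate}
\item[(a)] $X$ and $Y$ are u.l.f., and a map is admissible if its fibres have uniformly bounded finite size.
\item[(b)] $X$ and $Y$ are locally finite, and a map is admissible if its fibres are finite.
\item[(c)] $X$ and $Y$ are locally finite, and a map is admissible if its fibres are at most countable.
\item[(d)] $X$ and $Y$ are arbitrary, $\dim H>\lambda$, and a map is admissible if its fibres have cardinality at most $\dim H$.
\end{enumerate}
In (a)--(c), an admissible map is \emph{small} if its fibres are finite. In (d), it is \emph{small} if its domain has cardinality at most $\lambda$.
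\end{definition}

In every setting, maps $X\to X$ close to $\Id_X$ are small, and so are the two coordinate projections $E\to X$ of any entourage $E$.

\begin{definition}\label{DefType}
Fix a setting. A \emph{placement} over an admissible map $\pi\colon I\to X$ is an isometry $J\colon\ell_2(I)\to\cH_X$ such that $J\delta_i$ is supported at $\pi(i)$ for all $i\in I$. A \cstar-algebra $A\subset\cB(\cH_X)$ is \emph{of Roe type} if
\begin{enumerate}
\item[(R1)] all its elements are quasi-local,
\item[(R2)] $J'J^*\in A$ whenever $J$ and $J'$ are placements over close admissible maps, and
\item[(R3)] for all $a\in A$ and $\eps>0$ there is a placement $J$ with $\|a-JJ^*a\|\leq\eps$.
\end{enumerate}
\end{definition}

Clearly, every admissible map has a placement.

\begin{proposition}\label{PropType}
The algebra $\UC(X)$ is of Roe type in setting \textup{(a)}, $\cst(X)$ in setting \textup{(b)}, and $\BD(X)$ in settings \textup{(c)} and \textup{(d)}. If $X$ is u.l.f., then $\UC(X)$ is Morita equivalent to $\cstu(X)$.
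\end{proposition}

\begin{proof}
Only (R3) needs an argument, and it suffices to check it for the dense set of operators $a$ in each definition. In (c) and (d) we can take $JJ^*=1$. In (a), the operators $\chi_xa$ have uniformly bounded rank, and we let $JJ^*$ be the sum of their range projections. In (b), each $\chi_xa$ is compact. The graph on $X$ determined by the nonzero entries of $a$ is locally finite, so its connected pieces are countable, and $a$ is block diagonal with respect to them. Enumerate each piece as $x_1,x_2,\ldots$ and pick finite rank projections $p_{x_n}\leq\chi_{x_n}$ with $\|(\chi_{x_n}-p_{x_n})a\|\leq2^{-n}\eps$. Then $JJ^*=\sum_xp_x$ works.

The last statement is proved as for metric spaces (cf.\ \cite{SWmax}). If $p$ is a rank one projection on $H$, then $p\,\UC(X)p\cong\cstu(X)$. In setting (a), each $JJ^*$ is a finite sum of diagonal projections with entries of rank at most one, and by (R2) these are equivalent to subprojections of $p$. By (R3), $p$ is full.
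\end{proof}

\subsection{Morita equivalence}
Two \cstar-algebras are \emph{Morita equivalent} if there is an imprimitivity bimodule between them. Such a bimodule induces an isomorphism between the lattices of closed ideals, and an equivalence between the categories of nondegenerate representations which is compatible with kernels (\cite[Section 3.3]{RW}). This gives a version of \cite[Lemma 3.1]{SW} for bimodules.

\begin{lemma}\label{LemSpatial}
Let $A\subset\cB(\cH_X)$ and $B\subset\cB(\cH_Y)$ be Morita equivalent algebras of Roe type. Then there is a closed subspace $M\subset\cB(\cH_X,\cH_Y)$ such that
\begin{equation}\label{EqBimod}
BM\subset M,\quad MA\subset M,\quad\overline{\mathrm{span}}\,M^*M=A,\quad\overline{\mathrm{span}}\,MM^*=B.
\end{equation}
Moreover, every $*$-isomorphism $A\to B$ equals $\Ad(U)$ for a unitary $U\colon\cH_X\to\cH_Y$, and then $M=UA$ satisfies \eqref{EqBimod}.
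\end{lemma}

\begin{proof}
For each component $C$ of $X$, the space $\cH_C$ reduces $A$ by (R1), and $\cK(\cH_C)\subset A$ by (R2). So the algebras $\cK(\cH_C)$ are precisely the minimal nonzero closed ideals of $A$. The representation of $A$ on $\cH_X$ can therefore be described intrinsically: it is the direct sum, over all such ideals, of the unique irreducible representation not vanishing on the ideal. The same holds for $B$. This description is preserved by $*$-isomorphisms, which gives $U$. It is also preserved by induction along an imprimitivity bimodule $M$, so $M\otimes_A\cH_X\cong\cH_Y$ as representations of $B$. Identifying $m\in M$ with the operator $\xi\mapsto m\otimes\xi$ gives \eqref{EqBimod}.
\end{proof}

\section{Simultaneous choices of signs}\label{SecSigns}

This section involves no coarse geometry. Its purpose is Lemma \ref{LemSigns}, which removes the interference between the columns of an isometry. We use two classical results.

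The first is the Lov\'asz local lemma (\cite[Lemma 5.1.1]{AS}). Let $(\Omega_t)_t$ be finitely many events, each determined by a specified subset of a family of independent random variables. Suppose that numbers $z_t\in(0,1)$ satisfy $\PP(\Omega_t)\leq z_t\prod_u(1-z_u)$ for all $t$, where $u\neq t$ ranges over the events sharing a variable with $\Omega_t$. Then with positive probability no $\Omega_t$ occurs.

The second is concentration on the cube $\{\pm1\}^n$, with the uniform measure and the Hamming distance. If $h$ is $1$-Lipschitz and $t\geq0$, each of the events $h\geq\mathbb Eh+t$ and $h\leq\mathbb Eh-t$ has probability at most $e^{-2t^2/n}$ (\cite{McD}). Applying both bounds to the distance from a nonempty set $Z$ gives
\begin{equation}\label{EqConc}
\PP(Z)\cdot\PP(\dist(\cdot,Z)\geq t)\leq e^{-t^2/n}.
\end{equation}

\begin{lemma}\label{LemLLL}
For every $\eps>0$ there is $\delta>0$ with the following property. Let $(\nu_{sj})_{s\in\Sigma,j\in V}$ be a matrix with entries in $[0,\delta]$ whose row and column sums are at most $1$. Suppose that each $V_s=\{j\mid\nu_{sj}>0\}$ is finite, and let $G_s\subset\{\pm1\}^{V_s}$ have probability at least $1/2$. Then there is $d\in\{\pm1\}^V$ such that for every $s\in\Sigma$ some $d'\in G_s$ satisfies
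\[\sum_{j\in V_s,\ d_j\neq d'_j}\nu_{sj}\leq\eps.\]
\end{lemma}

\begin{proof}
Let $\eta=\eps/4$. Choose $k_0\geq1$ so large that $2^{1-k_0}\leq\eta$ and
\begin{equation}\label{Eqk0}
2^{k+1}\exp(-\eta^22^k)\leq8^{-k}\exp(-2^{k+3-k_0})\quad\text{for all }k\geq k_0,
\end{equation}
and let $\delta=2^{-k_0}\eta$. Each $s$ imposes a condition on finitely many coordinates of $d$. So, by compactness, we may assume that $\Sigma$ and $V$ are finite. Let $d$ be uniformly distributed.

Fix $s\in\Sigma$. List $V_s$ as $j_1,j_2,\ldots$ so that the weights $w_n=\nu_{sj_n}$ are nonincreasing, and put $w_n=0$ for $n>|V_s|$. For $k\geq k_0$ define the block
\[D_k=\{j_n\mid 2^k\leq n<2^{k+1},\ w_n\geq4^{-k}\}.\]
The elements of $V_s$ which lie in no block have total weight at most
\begin{equation}\label{EqRest}
2^{k_0}\delta+\sum_{k\geq k_0}2^k4^{-k}\leq2\eta.
\end{equation}

We define $d'$, as a function of $d$, on $D_{k_0},D_{k_0+1},\ldots$ in turn. We maintain the property that the conditional probability of $G_s$, given the values of $d'$ on the blocks before $D_k$, is at least $2^{-k}$. This holds for $k=k_0$. If it holds for $k$, let $Z\subset\{\pm1\}^{D_k}$ be the set of choices on $D_k$ after which the conditional probability is at least $2^{-k-1}$. Averaging shows that $\PP(Z)\geq2^{-k-1}$. Let $d'|_{D_k}$ be a point of $Z$ nearest to $d|_{D_k}$, with ties broken by a fixed order. After the last nonempty block the conditional probability is still positive, so we can extend $d'$ to an element of $G_s$.

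For each nonempty block $D_k$, let $\Omega_{s,k}$ be the event that $d$ and $d'$ differ at more than $\eta2^k$ points of $D_k$. We say that this event has \emph{level} $k$. The set $Z$ depends only on the values of $d$ on earlier blocks, and $|D_k|\leq2^k$. Conditioning on those values, \eqref{EqConc} gives
\begin{equation}\label{EqBad}
\PP(\Omega_{s,k})\leq2^{k+1}\exp(-\eta^22^k).
\end{equation}

\begin{claim}
With positive probability, none of the events $\Omega_{s,k}$ occurs.
\end{claim}

\begin{proof}
The event $\Omega_{s,k}$ is determined by the variables $d_j$ with $j\in D_{k_0}\cup\dots\cup D_k$. There are fewer than $2^{k+1}$ of them, and each satisfies $\nu_{sj}\geq4^{-k}$. As the column sums are at most $1$, a given variable is used by at most $4^l$ events of level $l$. Assign the number $z=8^{-l}$ to each event of level $l$. The numbers assigned to the events sharing a variable with $\Omega_{s,k}$ add up to at most
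\[2^{k+1}\sum_{l\geq k_0}4^l8^{-l}=2^{k+2-k_0}.\]
Since $1-z\geq e^{-2z}$ on $[0,1/2]$, the product of the corresponding factors $1-z$ is at least $\exp(-2^{k+3-k_0})$. By \eqref{Eqk0} and \eqref{EqBad}, the local lemma applies.
\end{proof}

Take $d$ as in the claim. For each $s$, the points of the blocks at which $d$ and $d'$ differ have total weight at most $\sum_{k\geq1}\eta2^kw_{2^k}\leq2\eta\sum_nw_n\leq2\eta$. Together with \eqref{EqRest}, this proves the lemma.
\end{proof}

\begin{lemma}\label{LemSigns}
Let $T\colon\ell_2(I)\to\cH_Y$ be an isometry, $c\colon\ell_2(\Sigma)\to\ell_2(I)$ a contraction with matrix $(c_{is})$, and $\eps>0$. Then there are $N\in\N$, isometries $v_1,\ldots,v_N$ of $H$ with orthogonal ranges, and diagonal operators $d_1,\ldots,d_N$ on $\ell_2(I)$ with entries $\pm1$ such that the isometry
\begin{equation}\label{EqTprime}
T'=\frac1{\sqrt N}\sum_{l=1}^Nv_lTd_l
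\end{equation}
satisfies
\[\Big\|\mu[T'c\delta_s]-\sum_{i\in I}|c_{is}|^2\mu[T\delta_i]\Big\|_1\leq\eps\quad\text{for all }s\in\Sigma.\]
\end{lemma}

\begin{proof}
Let $\eta=\min\{\eps/8,1\}$ and let $\delta$ be given by Lemma \ref{LemLLL} for $\eta^2$. Take $N$ with $1/N\leq\delta$ and $2\sqrt{2/N}\leq\eta$, and fix any $v_1,\ldots,v_N$ as in the statement. Put $V=I\times\{1,\ldots,N\}$. An element $d\in\{\pm1\}^V$ is the same as a choice of $d_1,\ldots,d_N$, and we write $T_d$ for the operator \eqref{EqTprime}. It is an isometry because the $v_l$ have orthogonal ranges.

Let $\xi_s$ be a restriction of $c\delta_s$ to a finite set with $\|c\delta_s-\xi_s\|\leq\eta$, and put
\[\theta_s=\sum_i|\xi_s(i)|^2\mu[T\delta_i],\qquad\nu_{s,(i,l)}=|\xi_s(i)|^2/N.\]
The rows and columns of $c$ have norm at most $1$, so $\nu$ satisfies the hypotheses of Lemma \ref{LemLLL}. Note that $T_d\xi_s$ depends only on $d|_{V_s}$.

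Fix $s$ and $y\in Y$, and let $h_i=\xi_s(i)(T\delta_i)(y)\in H$. For uniformly distributed $d$, the number $\mu[T_d\xi_s](y)$ is the average of $N$ independent copies of $\|\sum_i\pm h_i\|^2$. The latter variable has mean $\sum_i\|h_i\|^2=\theta_s(y)$ and variance $2\sum_{i\neq i'}(\mathrm{Re}\langle h_i,h_{i'}\rangle)^2\leq2\theta_s(y)^2$. Hence
\[\mathbb E\|\mu[T_d\xi_s]-\theta_s\|_1\leq\sqrt{2/N}\sum_y\theta_s(y)\leq\eta/2.\]
By Markov's inequality, the set
\[G_s=\{d'\in\{\pm1\}^{V_s}\mid\|\mu[T_{d'}\xi_s]-\theta_s\|_1\leq\eta\}\]
has probability at least $1/2$.

Let $d$ be given by Lemma \ref{LemLLL} and let $T'=T_d$. For each $s$ there is $d'\in G_s$ with
\[\|T_d\xi_s-T_{d'}\xi_s\|^2=4\sum_{j\in V_s,\ d_j\neq d_j'}\nu_{sj}\leq4\eta^2.\]
So $\|T'c\delta_s-T_{d'}\xi_s\|\leq3\eta$, and \eqref{EqLip} gives $\|\mu[T'c\delta_s]-\theta_s\|_1\leq7\eta$. Finally, $\theta_s$ is within $\eta^2\leq\eta$ of $\sum_i|c_{is}|^2\mu[T\delta_i]$.
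\end{proof}

\section{Rigidity of Morita equivalences}\label{SecRigid}

Here we extract a coarse equivalence from a Morita equivalence (Theorem \ref{ThmTech}), and then deduce Theorems \ref{ThmMain} and \ref{ThmAll}.

\begin{quote}
Until the end of the proof of Theorem \ref{ThmTech}, we fix a setting, algebras $A\subset\cB(\cH_X)$ and $B\subset\cB(\cH_Y)$ of Roe type, and a closed subspace $M$ satisfying \eqref{EqBimod}. Everything we prove for $M$ also holds for $M^*$, with $X$ and $Y$ interchanged.
\end{quote}

\begin{definition}
An \emph{$M$-lift} of an admissible map $\pi\colon I\to X$ is an isometry $T\colon\ell_2(I)\to\cH_Y$ such that $TJ^*\in M$ for some placement $J$ over $\pi$.
\end{definition}

\begin{lemma}\label{LemLifts}
Every admissible map $\pi\colon I\to X$ has an $M$-lift. Any $M$-lift $T$ of $\pi$ has the following properties.
\begin{enumerate}
\item\label{LiftClose} $TJ'^*\in M$ for every placement $J'$ over an admissible map close to $\pi$.
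\item\label{LiftRestr} For $I_0\subset I$, the restriction of $T$ to $\ell_2(I_0)$ is an $M$-lift of $\pi|_{I_0}$.
\item\label{LiftUnit} If $c$ is a unitary on $\ell_2(I)$ preserving each $\ell_2(\pi^{-1}(x))$, then $Tc$ is an $M$-lift of $\pi$.
\item\label{LiftSigns} Every operator of the form \eqref{EqTprime} is an $M$-lift of $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that $vM\subset M$ for every isometry $v$ of $H$. Let $m\in M$ and let $L$ be a placement in $\cH_Y$. Then $vL$ is a placement over the same map, so $vLL^*m\in BM\subset M$ by (R2). Also $\|(1-LL^*)m\|^2\leq\|(1-LL^*)mm^*\|$, which can be made arbitrarily small by (R3). So $vm\in M$.

Let $J$ be a placement over $\pi$ and $p=JJ^*\in A$. By \eqref{EqBimod}, there are finitely many $m_l,n_l\in M$ with $\|p-\sum_ln_l^*m_l\|<1$. Take isometries $v_l$ of $H$ with orthogonal ranges, and let $m=\sum_lv_lm_l$ and $n=\sum_lv_ln_l$. Then $m\in M$ and $\|p-n^*m\|<1$. So $m$ is bounded below on the range of $p$, i.e., $pm^*mp$ is invertible in $pAp$. Hence $w=mp(pm^*mp)^{-1/2}$ belongs to $M$ and $w^*w=p$. Thus $wJ$ is an $M$-lift of $\pi$.

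Now let $T$ be an $M$-lift, with $TJ^*\in M$. Item \eqref{LiftClose} holds since $TJ'^*=(TJ^*)(JJ'^*)\in MA$. If $T_0$ and $J_0$ are the restrictions to $\ell_2(I_0)$, then $T_0J_0^*=(TJ^*)(J_0J_0^*)\in MA$, which gives \eqref{LiftRestr}. In \eqref{LiftUnit}, $Jc$ is a placement over $\pi$ and $(Tc)(Jc)^*=TJ^*$. By \eqref{LiftUnit} and \eqref{LiftClose} we have $Td_lJ^*\in M$, so \eqref{LiftSigns} follows from the first paragraph.
\end{proof}

The following quantity measures how far $M$ is from moving $\pi(i)$ to $\varphi(i)$.

\begin{definition}
For an isometry $T\colon\ell_2(I)\to\cH_Y$ and any map $\varphi\colon I\to Y$, let
\[\tau(T,\varphi)=\inf_F\,\sup_{i\in I}\|\chi_{Y\setminus F[\varphi(i)]}T\delta_i\|,\]
where $F$ ranges over the entourages of $Y$. If $T$ is an $M$-lift of $\pi$, we write $\tau_M(\pi,\varphi)=\tau(T,\varphi)$.
\end{definition}

\begin{lemma}\label{LemTau}
If $T$ and $bT$ are isometries and $b$ is a quasi-local contraction, then $\tau(bT,\varphi)\leq\tau(T,\varphi)$. The number $\tau_M(\pi,\varphi)$ does not depend on the lift. It does not change if $\pi$ is replaced by a close admissible map, or $\varphi$ by a close map.
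\end{lemma}

\begin{proof}
If $F'$ witnesses the quasi-locality of $b$ for $\eps$, then
\[\|\chi_{Y\setminus F'[F[y]]}b\xi\|\leq\eps+\|\chi_{Y\setminus F[y]}\xi\|\]
for all $F$, all $y\in Y$ and all unit vectors $\xi$. This is the first statement. If $T$ and $T'$ are $M$-lifts of $\pi$ and $J$ is a placement over $\pi$, then $b=T'T^*=(T'J^*)(TJ^*)^*$ is a contraction in $B$ with $bT=T'$. So $\tau(T',\varphi)\leq\tau(T,\varphi)$, with equality by symmetry. Close admissible maps have the same lifts by Lemma \ref{LemLifts}\eqref{LiftClose}, and the statement on $\varphi$ is clear.
\end{proof}

The next lemma passes from one vector over a point to many vectors over that point. It is what allows us to dispense with uniform local finiteness.

\begin{lemma}\label{LemPull}
Let $\pi\colon I\to X$ be admissible, and let $\rho\colon I'\to I$ be such that $\pi\rho$ is small. Then $\tau_M(\pi\rho,\varphi\rho)\leq\tau_M(\pi,\varphi)$ for every $\varphi\colon I\to Y$.
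\end{lemma}

\begin{proof}
If $\rho$ is injective, this follows from Lemma \ref{LemLifts}\eqref{LiftRestr}. For the general case, fix $\eps>0$.

\begin{claim}
The map $\pi\rho$ has an $M$-lift $T$ such that $\|\mu[T\delta_i]-\mu[T\delta_j]\|_1\leq\eps$ whenever $\pi\rho(i)=\pi\rho(j)$.
\end{claim}

\begin{proof}
In settings (a)--(c), the fibres of $\pi\rho$ are finite. Let $c$ be the unitary on $\ell_2(I')$ which acts on each nonempty fibre $P$ by a Fourier matrix, so that $|c_{ij}|^2=1/|P|$ for $i,j\in P$. Apply Lemma \ref{LemSigns} to an $M$-lift $T_0$ of $\pi\rho$, to $c$ and to $\eps/2$, and let $T=T_0'c$. This is an $M$-lift by Lemma \ref{LemLifts}. For all $j\in P$, the measure $\mu[T\delta_j]$ is within $\eps/2$ of $|P|^{-1}\sum_{i\in P}\mu[T_0\delta_i]$.

In setting (d), let $T_0$ be an $M$-lift of the projection $X\times\lambda^+\to X$, which is admissible. The space $\ell_1(Y)$ is covered by $\lambda$ sets of diameter at most $\eps$. So, for each $x$, one of these sets contains $\mu[T_0\delta_{(x,\alpha)}]$ for $\lambda^+$ values of $\alpha$. As $|I'|\leq\lambda$, we obtain $T$ by restricting $T_0$ and relabelling.
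\end{proof}

Let $I''\subset I'$ contain exactly one point of each nonempty fibre of $\rho$. By the injective case and Lemma \ref{LemTau}, there is an entourage $F$ such that
\[\mu[T\delta_j](Y\setminus F[\varphi\rho(j)])\leq\tau_M(\pi,\varphi)^2+\eps\]
for all $j\in I''$. By the claim, the same holds for all $j\in I'$ with $2\eps$ in place of $\eps$. Let $\eps\to0$.
\end{proof}

We now show that $M$ takes some localized vectors to localized vectors. This is the step for which \cite{BCL} needs its hypothesis on ghost projections.

\begin{lemma}\label{LemSelect}
Let $S\colon\ell_2(K)\to\cH_X$ be an $M^*$-lift of an admissible map $\varphi\colon K\to Y$, and let $\eps>0$. Then there are an admissible map $\pi\colon I\to X$, an $M$-lift $T$ of $\pi$, and an entourage $F$ of $Y$ with the following property. Whenever $k\in K$ and $Z\subset X$ satisfy $\|\chi_ZS\delta_k\|\geq3/4$, there is $i\in I$ with
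\[\pi(i)\in Z\quad\text{and}\quad\|\chi_{Y\setminus F[\varphi(k)]}T\delta_i\|\leq\eps.\]
\end{lemma}

\begin{proof}
Let $L$ be a placement over $\varphi$. Then $SL^*\in M^*$, so $SS^*\in A$. By (R3), there is a placement $J$ over an admissible map $\pi\colon I\to X$ with $\|S-JJ^*S\|\leq1/4$. Let $T$ be an $M$-lift of $\pi$, let $c=J^*S$, and let $T'$ be given by Lemma \ref{LemSigns} for $T$, $c$ and $\eps^2/8$.

As $T'$ is an $M$-lift, the operator $b=(T'J^*)(SL^*)$ belongs to $B$, and so it is quasi-local. Moreover $T'c\delta_k=bL\delta_k$, and $L\delta_k$ is supported at $\varphi(k)$. Hence there is an entourage $F$ such that $\mu[T'c\delta_k](Y\setminus F[\varphi(k)])\leq\eps^2/8$ for all $k$. By the choice of $T'$,
\[\sum_{i\in I}|c_{ik}|^2\,\|\chi_{Y\setminus F[\varphi(k)]}T\delta_i\|^2\leq\frac{\eps^2}4\quad\text{for all }k\in K.\]
On the other hand, if $\|\chi_ZS\delta_k\|\geq3/4$, then
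\[\sum_{\pi(i)\in Z}|c_{ik}|^2=\|\chi_ZJJ^*S\delta_k\|^2\geq\frac14.\]
Comparing the two inequalities gives the required $i$.
\end{proof}

\begin{theorem}\label{ThmTech}
There is a coarse equivalence $f\colon X\to Y$ with $\tau_M(\Id_X,f)=0$.
\end{theorem}

\begin{proof}
We will use the following observation, in $Y$ and in $X$.
\begin{enumerate}
\item[$(*)$] Let $\psi,\psi'\colon I\to Y$ be maps and $F$ an entourage. If for every $i$ some probability measure gives mass greater than $1/2$ to both $F[\psi(i)]$ and $F[\psi'(i)]$, then these sets meet, and so $\psi$ and $\psi'$ are close.
\end{enumerate}

Apply Lemma \ref{LemSelect}, with $X$ and $Y$ interchanged, to an $M$-lift of $\Id_X$, with $\eps=1/2$ and $Z=Y$. We obtain an admissible map $\varphi\colon K\to Y$, an $M^*$-lift $S$ of $\varphi$, an entourage $E_0$ of $X$ and a map $\rho\colon X\to K$ such that
\begin{equation}\label{EqRho}
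\mu[S\delta_{\rho(x)}](E_0[x])\geq3/4\quad\text{for all }x\in X.
\end{equation}
Define $f=\varphi\rho$.

\begin{claim}\label{ClaimZero}
$\tau_M(\Id_X,f)=0$.
\end{claim}

\begin{proof}
Let $0<\eps\leq1/2$, and let $\pi\colon I\to X$, $T$ and $F$ be given by Lemma \ref{LemSelect} for $S$ and $\eps$. By \eqref{EqRho}, its conclusion applies to $k=\rho(x)$ and $Z=E_0[x]$. This gives $\sigma\colon X\to I$ such that
\[\pi\sigma(x)\in E_0[x]\quad\text{and}\quad\|\chi_{Y\setminus F[f(x)]}T\delta_{\sigma(x)}\|\leq\eps\quad\text{for all }x\in X.\]
Restricting $\pi$ and $T$, we may assume that $\sigma$ is onto. For $i\in I$, pick $x_i\in\sigma^{-1}(i)$ and put $\psi(i)=f(x_i)$. Then $\tau_M(\pi,\psi)\leq\eps$. By $(*)$, applied to the measures $\mu[T\delta_{\sigma(x)}]$, the map $\psi\sigma$ is close to $f$. The map $\pi\sigma$ is close to $\Id_X$, and hence small. By Lemmas \ref{LemTau} and \ref{LemPull},
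\[\tau_M(\Id_X,f)=\tau_M(\pi\sigma,\psi\sigma)\leq\tau_M(\pi,\psi)\leq\eps.\]
Since $f$ does not depend on $\eps$, the claim follows.
\end{proof}

\begin{claim}\label{ClaimCoarse}
The map $f$ is coarse.
\end{claim}

\begin{proof}
Let $E$ be an entourage of $X$. Its coordinate projections $\pi_1,\pi_2\colon E\to X$ are small and close. By Claim \ref{ClaimZero} and Lemmas \ref{LemTau} and \ref{LemPull},
\[\tau_M(\pi_1,f\pi_1)=0\quad\text{and}\quad\tau_M(\pi_1,f\pi_2)=\tau_M(\pi_2,f\pi_2)=0.\]
By $(*)$, applied to the distributions of the columns of a lift of $\pi_1$, the maps $f\pi_1$ and $f\pi_2$ are close. That is, $(f\times f)(E)$ is an entourage.
\end{proof}

\begin{claim}\label{ClaimSmall}
The restriction $\varphi_0$ of $\varphi$ to $\rho(X)$ is small.
\end{claim}

\begin{proof}
This is immediate in settings (a), (b) and (d). In setting (c), it suffices to show that $f$ has finite fibres. Suppose that $x_1,x_2,\ldots$ are distinct points of $f^{-1}(y)$, and let $C$ be the component of $y$. Let $T$ be an $M$-lift of the map $(n,k)\in\N^2\mapsto x_n$, and $J$ a placement over it. By Claim \ref{ClaimZero}, Lemma \ref{LemPull} and local finiteness, for every sequence $(k_n)_n$ there is a finite $Z\subset C$ with
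\begin{equation}\label{EqDiag}
\|\chi_{Y\setminus Z}T\delta_{(n,k_n)}\|\leq1/4\quad\text{for all }n.
\end{equation}
The range of $T$ is supported in a countable set $Y'$. Write $Y'\cap C$ as an increasing union of finite sets $Z_n$. There must be $m$ with $\|\chi_{Y\setminus Z_m}T\delta_{(m,k)}\|\leq1/4$ for all $k$, since otherwise we could choose $(k_n)_n$ violating \eqref{EqDiag} for every finite $Z\subset C$. By \eqref{EqDiag} again, there is a finite $Z$ with $Z_m\subset Z\subset C$ and $\|\chi_{Y\setminus Z}T\delta_{(k,1)}\|\leq1/4$ for all $k$.

Let $w$ be a partial isometry with $wT\delta_{(m,k)}=T\delta_{(k,1)}$ for all $k$, and let $b=\chi_Zw\chi_Z$. As $\cB(H)$ is spanned by unitaries, (R2) gives $b\in B$. We have $|\langle bT\delta_{(m,k)},T\delta_{(k,1)}\rangle|\geq1/2$. So $a=JT^*bTJ^*\in A$ satisfies $\|\chi_{x_k}a\chi_{x_m}\|\geq1/2$ for all $k$. This is impossible for a quasi-local operator on a locally finite space.
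\end{proof}

The same construction for $M^*$ gives a coarse map $g\colon Y\to X$ with $\tau_{M^*}(\Id_Y,g)=0$. By Claim \ref{ClaimSmall} and Lemma \ref{LemPull}, $\tau_{M^*}(\varphi_0,g\varphi_0)=0$. As $S$ restricts to an $M^*$-lift of $\varphi_0$, there is an entourage $E_1$ with $\mu[S\delta_{\rho(x)}](E_1[gf(x)])\geq3/4$ for all $x\in X$. By \eqref{EqRho} and $(*)$, $gf$ is close to $\Id_X$. Symmetrically, $fg$ is close to $\Id_Y$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{ThmMain} and \ref{ThmAll}]
In both theorems, Proposition \ref{PropCover} shows that \eqref{MainCE} gives all the stated $*$-isomorphisms. Trivially \eqref{MainRoe} implies \eqref{MainRoeM} and \eqref{MainBD} implies \eqref{MainBDM}. Each of \eqref{MainS} and \eqref{MainUC} implies \eqref{MainU}, because for u.l.f.\ spaces $\csts$ and $\UC$ are Morita equivalent to $\cstu$.

It remains to return to \eqref{MainCE}. By Proposition \ref{PropType}, Lemma \ref{LemSpatial} and Theorem \ref{ThmTech}, it follows from \eqref{MainRoeM} using setting (b), and from \eqref{MainBDM} using setting (c) or (d). Finally, \eqref{MainU} implies that $\UC(X)$ and $\UC(Y)$ are Morita equivalent, and we use setting (a).
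\end{proof}

\begin{remark}
The unitary of Proposition \ref{PropCover} permutes standard basis vectors, so it implements rigid $*$-isomorphisms in the sense of \cite{BCL}. Hence all eight conditions of \cite[Theorem 1.3]{BCL} are equivalent for arbitrary u.l.f.\ coarse spaces. Also, the algebra of all quasi-local operators on $\cH_X$ is of Roe type in settings (c) and (d), so Theorem \ref{ThmTech} gives rigidity for it as well.
\end{remark}

\section{Outer automorphisms and the limits of rigidity}\label{SecOut}

We now prove Theorem \ref{ThmOut}. As usual, multipliers of $\cst(X)$ are viewed as operators on $\cH_X$, and $\mathrm{Out}(\cst(X))$ is the group of $*$-automorphisms modulo conjugations by unitary multipliers. The idea of using the infinite dimension of $H$ to make error terms orthogonal comes from \cite[Section 4]{MV}.

\begin{lemma}\label{LemOrth}
In setting \textup{(b)}, let $U\colon\cH_X\to\cH_Y$ be a unitary, $\pi\colon I\to X$ an admissible map and $\eps>0$. There is a placement $J'$ over $\pi$ such that the vectors $\zeta_i=UJ'\delta_i$ satisfy
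\[\sum_{j\neq i}\sum_{y\in Y}|\langle\zeta_i(y),\zeta_j(y)\rangle|\leq\eps^2\quad\text{for all }i\in I.\]
\end{lemma}

\begin{proof}
As $H$ is separable, the relation $\{(y,x)\mid\chi_yU\chi_x\neq0\}$ has countable sections in both directions. So $I$ splits into countable classes such that, for $i$ and $j$ in different classes, the ranges of $U\chi_{\pi(i)}$ and $U\chi_{\pi(j)}$ have disjoint supports. We may therefore treat each class separately, and assume $I\subset\{1,2,\ldots\}$.

If $(\xi_t)_t$ is an orthonormal sequence in $\cH_Y$ and $\zeta\in\cH_Y$, then $\sum_y|\langle\xi_t(y),\zeta(y)\rangle|\to0$. Indeed, each term tends to zero, and the tails are uniformly small by Cauchy--Schwarz. We choose the vectors $J'\delta_i$ recursively. Take an orthonormal sequence supported at $\pi(i)$ and orthogonal to the earlier choices, and let $J'\delta_i$ be so far along it that $\sum_y|\langle\zeta_i(y),\zeta_j(y)\rangle|\leq2^{-i-j}\eps^2$ for all $j<i$.
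\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmOut}]
We work in setting (b). By Lemma \ref{LemSpatial}, the isomorphism is $\Ad(U)$ for a unitary $U$. Let $f$ be given by Theorem \ref{ThmTech} for $M=U\cst(X)$, let $W$ be given by Proposition \ref{PropCover}, and put $u=UW^*$. Note that $UJ$ is an $M$-lift of $\pi$ for every placement $J$ over $\pi$.

\begin{claim}
$UJJ^*W^*\in\cst(Y)$ for every placement $J$.
\end{claim}

\begin{proof}
Say $J$ is a placement over $\pi\colon I\to X$. Let $\eps>0$, and take $J'$ and $(\zeta_i)_i$ from Lemma \ref{LemOrth}. By Lemma \ref{LemPull}, $\tau_M(\pi,f\pi)=0$. So there is an entourage $F$ such that all the vectors $r_i=\chi_{Y\setminus F[f\pi(i)]}\zeta_i$ have norm at most $\eps$. Then $\sum_j|\langle r_i,r_j\rangle|\leq2\eps^2$ for all $i$. By the Schur test, $R\delta_i=r_i$ defines an operator with $\|R\|\leq2\eps$.

The vector $(UJ'-R)\delta_i$ is supported in $F[f\pi(i)]$. Hence $(UJ'-R)J^*W^*$ is controlled. Its entries have finite rank, because $J^*W^*\chi_y$ does for every $y$. So $UJ'J^*W^*$ is within $2\eps$ of $\cst(Y)$. Multiplying on the left by the contraction $UJJ'^*U^*\in\cst(Y)$, we see that the same is true of $UJJ^*W^*$.
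\end{proof}

For $a\in\cst(X)$, (R3) shows that $u(WaW^*)=UaW^*$ is a limit of operators of the form $(UJJ^*W^*)(WaW^*)$. So $u\cst(Y)\subset\cst(Y)$. As $u$ normalizes $\cst(Y)$, it is a multiplier.

For uniqueness, suppose that $\Ad(U)=\Ad(u'W')$ on $\cst(X)$, where $u'$ is a unitary multiplier and $W'$ is a unitary covering a coarse equivalence $f'$. Let $J$ be a placement over $\Id_X$. Then $\tau(W'J,f')=0$, and the contraction $u'W'JJ^*W'^*\in\cst(Y)$ takes $W'J$ to $u'W'J$. By Lemma \ref{LemTau}, $\tau(u'W'J,f')=0$. The vectors $u'W'J\delta_x$ and $UJ\delta_x$ define the same rank one projection, so they have the same distribution. Hence $\tau(UJ,f')=0=\tau(UJ,f)$, and $f'$ is close to $f$ by $(*)$.

Finally, let $X=Y$. If unitaries $W_1$ and $W_2$ cover close coarse equivalences, then $W_1W_2^*$ is controlled, and hence a multiplier. A product of covering unitaries covers the composition. So $f\mapsto\Ad(W)$ induces a homomorphism from the group of coarse equivalences modulo closeness to $\mathrm{Out}(\cst(X))$. We have just shown that it is bijective.
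\end{proof}

We end with examples showing that the remaining hypotheses are needed.

\begin{remark}\label{RemSharp}\leavevmode
\begin{enumerate}
\item Without local finiteness, \eqref{MainRoe} does not imply \eqref{MainCE}, as already observed in \cite{MVframework}. For general $X$, the Roe algebra is generated by the controlled operators $a$ such that $\chi_Za$ and $a\chi_Z$ are compact whenever $Z\times Z$ is an entourage. Let $\mathcal U$ be a nonprincipal ultrafilter on $X=\N$, and take as entourages the sets whose off-diagonal part lies in $Z\times Z$ for some $Z\notin\mathcal U$. Every infinite set has an infinite subset outside $\mathcal U$, so $\cst(X)=\cK(\cH_X)$. Yet $X$ is not coarsely equivalent to a point.

\item Without uniform local finiteness, \eqref{MainCE} does not imply \eqref{MainU}. Let $X=\bigsqcup_nX_n$ with $|X_n|=n$, the entourages being the subsets of $\bigcup_nX_n\times X_n$. A subspace $Y$ meeting each $X_n$ once is coarsely equivalent to $X$. But $\cstu(X)=\prod_n\mathrm M_n(\mathbb C)$ is not a corner of a matrix algebra over $\cstu(Y)=\ell_\infty$, so these unital algebras are not Morita equivalent.

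\item Theorem \ref{ThmAll} fails for separable $H$. On an uncountable set $X$, take as entourages the relations all of whose sections, in both directions, are countable. Every bounded operator on $\cH_X$ is then controlled. The same is true if all relations are entourages, but only the second space is coarsely equivalent to a point.
\end{enumerate}
\end{remark}

The second example leaves room for one further implication, which our argument does not decide. The obstacle is Claim \ref{ClaimCoarse}, which uses one vector over $x$ for each neighbour of $x$.

\begin{question}
If two locally finite coarse spaces, not assumed to be u.l.f., have Morita equivalent uniform Roe algebras, must they be coarsely equivalent?
\end{question}

\end{document}
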